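\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\DS}{\mathcal{D}}
\newcommand{\CS}{\mathcal{C}}
\newcommand{\VS}{\mathcal{V}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\Tbelow}{\mathcal{T}(\FS^{\prec f},\VS)}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\POP}{\ensuremath{\mathsf{POP}^{*}}}
\newcommand{\POPPS}{\ensuremath{\mathsf{POP}^{*}_{\mathsf{PS}}}}
\newcommand{\gsq}{>_{\mathsf{pop}}}
\newcommand{\geqsq}{\geqslant_{\mathsf{pop}}}
\newcommand{\gpop}{>_{\mathsf{pop*}}}
\newcommand{\geqpop}{\geqslant_{\mathsf{pop*}}}
\newcommand{\gmul}{>_{\mathsf{pop*}}^{\mathsf{mul}}}
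\newcommand{\geqmul}{\geqslant_{\mathsf{pop*}}^{\mathsf{mul}}}
\newcommand{\gps}{>_{\mathsf{ps}}}
\newcommand{\irew}{\to_{\mathsf{i}}}
\newcommand{\mset}[1]{\{\!\{#1\}\!\}}
\DeclareMathOperator{\depth}{dp}
\DeclareMathOperator{\height}{dh}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}

\title{Polynomial Path Orders by Counting Calls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avanzini and Moser proved that if a constructor term rewrite system is
compatible with the polynomial path order \POP, then the length of innermost
derivations from a basic term is polynomial in the depth of its normal
arguments. We give a short and self-contained proof of this theorem. It counts
rewrite steps by induction on the precedence, and needs no interpretation of
terms, no order on sequences and no separate invariant on the size of results.
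The same count covers \POPPS, the variant of the order with parameter
substitution.
\end{abstract}

\section{Introduction}\label{s:intro}

The subject of this paper is the \emph{innermost runtime complexity} of
constructor term rewrite systems (TRSs for short), that is, the number of
call-by-value steps needed to evaluate a function on given data~\cite{HM08}.
The \emph{polynomial path order} \POP\ of Avanzini and Moser~\cite{AM13} is a
syntactic criterion for this number to be polynomial. It restricts the multiset
path order by means of Bellantoni and Cook's distinction between \emph{normal}
and \emph{safe} arguments~\cite{BC92}. The main theorem of~\cite{AM13} asserts
that the criterion is sound, with a bound that depends on the depth of the normal
arguments alone. The following system shows what a proof has to deal with.

\begin{example}\label{ex:sum}
The TRS below computes sums of squares. Normal arguments are written before the
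semicolon, safe arguments after it.
\begin{align*}
\m{add}(0;y) &\to y & \m{add}(\m{s}(x);y) &\to \m{s}(\m{add}(x;y))\\
\m{mul}(0,y;) &\to 0 & \m{mul}(\m{s}(x),y;) &\to \m{add}(y;\m{mul}(x,y;))\\
\m{sum}(0;) &\to 0 & \m{sum}(\m{s}(x);) &\to \m{add}(\m{mul}(x,x;);\m{sum}(x;))
\end{align*}
In the last rule $\m{add}$ receives two computed arguments. The second is safe.
It has no influence on our bound for $\m{add}$, so we need not measure it. The
first is normal, and we do need its depth. However, it is computed by
$\m{mul}$, whose running time we may assume to be bounded already, and a rewrite
step adds at most a constant to the depth of a term. Thus the time bound for
$\m{mul}$ is also the depth bound that we need.
\end{example}

This observation accounts for everything in a right-hand side except the
recursive call, of which there is at most one. Along a chain of recursive calls
the multiset of depths of the normal arguments decreases. It therefore never
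repeats, and only polynomially many such multisets exist. We turn these two
observations into the following results.

\begin{enumerate}
\item We reprove the main theorem of~\cite{AM13} in full
  (Theorem~\ref{t:main}). As there, the precedence may identify symbols,
  constructors have arbitrary arity, and the TRS need not be confluent,
  left-linear or completely defined.
\item The count uses only three properties of right-hand sides
  (Definition~\ref{d:tame} and Theorem~\ref{t:tame}). Rules oriented by
  \POPPS\ have these properties too, which gives the corresponding theorem
  of~\cite{AM13} on parameter substitution (Theorem~\ref{t:ps}).
\end{enumerate}

\subsection{Related Work}

The order \POP\ goes back to~\cite{AM08}. The proof in~\cite[Sections~4
and~5]{AM13} maps terms to nested sequences by two \emph{predicative
interpretations}. It then defines two further orders on such sequences, with
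parameters for width and depth, bounds the length of their descending chains,
and embeds innermost rewriting into the larger one. This method builds on work
of Arai and Moser~\cite{AM05} and Buchholz~\cite{B95}. It is also used for the
small polynomial path order~\cite{AEM12} and for graph rewriting~\cite{E14}.
The small order yields tight degrees, but it excludes both multiset comparison
and composition in normal positions. We know of no earlier proof of
Theorem~\ref{t:main} that avoids the passage to sequences.

Direct arguments are known in neighbouring settings, and they are the closest
to ours. Beckmann and Weiermann~\cite{BW96} and Arai and Moser~\cite{AM04} bound
derivation lengths for particular rewrite systems that express the
Bellantoni--Cook schemes. Marion~\cite{M03} and Cichon and Marion~\cite{CM00}
analyse their light path orders with polynomials that are iterated along the
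precedence, as ours are. These orders characterise polynomial time (with
memoisation) and polynomial space, and do not induce polynomial derivation
lengths. The analysis of safe recursion traditionally starts from a size
invariant: a result is bounded by a polynomial in the normal arguments plus the
maximum of the safe ones~\cite{BC92}. We need no such invariant.

The individual devices in our proof are familiar. Counting the distinct calls
of one precedence level is part of the call-tree analysis of Bonfante, Marion and
Moyen~\cite{BMM11}. Charging an innermost derivation to the calls in a
right-hand side underlies the dependency tuples of Noschinski, Emmes and
Giesl~\cite{NEG11}. Brockschmidt et al.~\cite{BEFFG16} derive size bounds from
time bounds for integer programs. Coding the multiset order~\cite{DM79} by sums
of powers is folklore. Our contribution is to show that these devices suffice
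for \POP.

\subsection{Outline}

Section~\ref{s:prelim} fixes notation, and Section~\ref{s:pop} recalls the order
and states the theorem. The proof occupies Sections~\ref{s:shape}
and~\ref{s:count}. Section~\ref{s:ps} treats parameter substitution, and
Section~\ref{s:concl} concludes.

\section{Preliminaries}\label{s:prelim}

We use the standard notions of rewriting~\cite{BN98}. Terms are built from a set
$\VS$ of variables and a finite signature $\FS$, which is the disjoint union of
the \emph{defined symbols} $\DS$ and the \emph{constructors} $\CS$. A
\emph{value} is a term without defined symbols, and a \emph{basic term} is a
defined symbol applied to values. The \emph{depth} $\depth(t)$ is $1$ for
variables and constants, and otherwise one more than the largest depth of an
argument. The maximum and the supremum of the empty set are $0$. For every
substitution $\sigma$ we have
\begin{equation}\label{e:subst}
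  \depth(t\sigma) \leqslant \depth(t) + \max\{\depth(x\sigma) \mid x \in \Var(t)\}.
\end{equation}

Throughout, $\RS$ is a \emph{constructor TRS}: a finite set of rules $l \to r$
with $l$ basic and $\Var(r) \subseteq \Var(l)$. Hence a constructor applied to
normal forms is a normal form. In particular values are normal forms, although a
normal form may also contain defined symbols. We fix one constant:
\begin{quote}
$K \geqslant 2$ is an integer that exceeds every arity in $\FS$ and is at least
the depth of every right-hand side of $\RS$.
\end{quote}
A step is \emph{innermost}, written $s \irew t$, if the arguments of the
contracted redex are normal forms. The \emph{innermost derivation height}
$\height(t) \in \N \cup \{\infty\}$ is the supremum of the lengths of innermost
derivations from $t$. The \emph{innermost runtime complexity} of $\RS$ maps $n$
to the supremum of $\height(t)$ over the basic terms $t$ of size at most $n$.

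\begin{lemma}\label{l:basic}\leavevmode
\begin{enumerate}
\item If $s \irew^{*} t$, then $\depth(t) \leqslant \depth(s) + K\cdot\height(s)$.
\item $\height(g(t_1,\dots,t_m)) \leqslant \sum_{j=1}^m \height(t_j) +
  \sup \height(g(w_1,\dots,w_m))$, where the supremum is taken over all normal
  forms $w_1,\dots,w_m$ with $t_j \irew^{*} w_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a rule $l \to r$, inequality~\eqref{e:subst} and $\Var(r) \subseteq
\Var(l)$ give $\depth(r\sigma) \leqslant K + \depth(l\sigma)$. So each step
raises the depth of the whole term by at most $K$.

(2) The steps that precede the first root step form innermost derivations from
$t_1,\dots,t_m$. If a root step occurs, the arguments are normal forms at that
moment.
\end{proof}

A \emph{precedence} is a preorder $\succsim$ on $\FS$, with strict part $\succ$
and equivalence $\sim$. It is \emph{admissible} if no defined symbol is
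equivalent to a constructor. The \emph{rank} of $f$ is $\rk(f) = \max\{1 +
\rk(g) \mid f \succ g\}$. Equivalent symbols have the same rank, and all ranks
are less than $|\FS|$. We write $\Tbelow$ for the set of terms all of whose
function symbols are strictly below $f$.

Let $>$ be a relation on terms and $\approx$ an equivalence. For finite multisets,
$M \geqslant^{\mathsf{mul}} M'$ means that $M = Z \uplus X$ and $M' = Z' \uplus
Y$, where $Z$ and $Z'$ agree up to $\approx$ and for every $y \in Y$ there is an
$x \in X$ with $x > y$. If this holds with $X \neq \varnothing$, we write
$M >^{\mathsf{mul}} M'$.

\section{The Polynomial Path Order}\label{s:pop}

The definitions in this section are those of~\cite[Section~3]{AM13}. Fix an
admissible precedence, and declare each argument position of each symbol to be
\emph{normal} or \emph{safe}. All positions of constructors are safe. We list the
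normal arguments first and separate them from the safe ones by a semicolon.

\begin{definition}\label{d:equiv}
\emph{Safe equivalence} is defined inductively. We have $s \approx t$ if
$s = t$, or if $s = f(s_1,\dots,s_n)$ and $t = g(t_1,\dots,t_n)$ with $f \sim g$,
and $s_i \approx t_{\pi(i)}$ for all $i$ and some permutation $\pi$ that sends
normal positions to normal ones and safe positions to safe ones.
\end{definition}

For each order $>$ below, $\geqslant$ denotes the union of $>$ and $\approx$.
The first order is auxiliary and governs what may stand in a normal position.

\begin{definition}\label{d:gsq}
Let $s = f(s_1,\dots,s_k;s_{k+1},\dots,s_{k'})$. Then $s \gsq t$ if
\begin{enumerate}
\item $s_i \geqsq t$ for some $i$, where $i \leqslant k$ is required if
  $f \in \DS$; or
\item $f \in \DS$, $t = g(t_1,\dots,t_m)$, $f \succ g$, and $s \gsq t_j$ for all $j$.
\end{enumerate}
\end{definition}

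\begin{definition}\label{d:gpop}
Let $s = f(s_1,\dots,s_k;s_{k+1},\dots,s_{k'})$. Then $s \gpop t$ if
\begin{enumerate}
\item $s_i \geqpop t$ for some $i$; or
\item $f \in \DS$, $t = g(t_1,\dots,t_m;t_{m+1},\dots,t_{m'})$, $f \succ g$, and
  \begin{itemize}
  \item $s \gsq t_j$ for every normal argument $t_j$,
  \item $s \gpop t_j$ for every safe argument $t_j$,
  \item $t_j \notin \Tbelow$ for at most one safe position $j$; or
  \end{itemize}
\item $f \in \DS$, $t = g(t_1,\dots,t_m;t_{m+1},\dots,t_{m'})$, $f \sim g$, and
  \begin{itemize}
  \item $\mset{s_1,\dots,s_k} \gmul \mset{t_1,\dots,t_m}$,
  \item $\mset{s_{k+1},\dots,s_{k'}} \geqmul \mset{t_{m+1},\dots,t_{m'}}$.
  \end{itemize}
\end{enumerate}
\end{definition}

A constructor TRS is \emph{predicative recursive} if, for some admissible
precedence and some choice of normal positions, $l \gpop r$ holds for all its
rules $l \to r$. The TRS of Example~\ref{ex:sum} is predicative recursive with
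$\m{sum} \succ \m{mul} \succ \m{add} \succ \m{s}$.

\begin{theorem}[Avanzini and Moser~\cite{AM13}]\label{t:main}
Let $\RS$ be a predicative recursive TRS. There is a polynomial $P$, depending
only on $\RS$ and $\FS$, such that every basic term $f(u_1,\dots,u_k;\vec v)$
satisfies
\[
  \height(f(u_1,\dots,u_k;\vec v)) \leqslant P\bigl(\max\nolimits_i \depth(u_i)\bigr).
\]
In particular, the innermost runtime complexity of $\RS$ is polynomially bounded.
\end{theorem}

The proof has two parts. In Section~\ref{s:shape} we read off from the order what
a right-hand side can look like. In Section~\ref{s:count} we count steps, without
further reference to the order.

\section{The Shape of Right-Hand Sides}\label{s:shape}

The arguments of a left-hand side are values, and on values both orders reduce to
the subterm relation modulo $\approx$.

\begin{lemma}\label{l:values}
Let $>$ be $\gsq$ or $\gpop$, let $s$ be a value, and let $s \geqslant t$. Then
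$t$ is a value and $\Var(t) \subseteq \Var(s)$. For every substitution $\sigma$
we have $\depth(t\sigma) = \depth(s\sigma)$ if $s \approx t$, and
$\depth(t\sigma) < \depth(s\sigma)$ if $s > t$.
\end{lemma}
\begin{proof}
By induction on Definition~\ref{d:equiv}, equivalent terms have the same
variables and the same depth under every substitution. By admissibility, if one
of them is a value then so is the other. Only clause~(1) of either order applies
to a value. So by induction on $s$, if $s > t$ then $t$ is equivalent to a proper
subterm of $s$.
\end{proof}

We record the depths of the normal arguments in a single number.

\begin{definition}
The \emph{normal depth} and the \emph{weight} of $t = g(t_1,\dots,t_m;\dots)$ are
\[
  \nd(t) = \max_{1 \leqslant j \leqslant m} \depth(t_j)
  \qquad\text{and}\qquad
  \wt(t) = \sum_{j=1}^m K^{\depth(t_j)}.
\]
\end{definition}

Weights are exponentially large, but only the number of different weights will
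matter.

\begin{lemma}\label{l:weight}\leavevmode
\begin{enumerate}
\item $\nd(t) \leqslant n$ if and only if $\wt(t) < K^{n+1}$.
\item Terms of normal depth at most $n$ have at most $(n+1)^K$ different weights.
\item Let $s = f(s_1,\dots,s_k;\dots)$ be basic, let $t = g(t_1,\dots,t_m;\dots)$,
  and suppose $\mset{s_1,\dots,s_k} \gmul \mset{t_1,\dots,t_m}$. Then
  $\wt(t\sigma) < \wt(s\sigma)$ for every substitution $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because a weight has fewer than $K$ summands. For (2), pad the list of
depths of the normal arguments with zeros to an element of $\{0,\dots,n\}^K$.
This element determines the weight.

For (3), let $Z \uplus X$ and $Z' \uplus Y$ witness the multiset comparison, and
let $D$ be the largest depth of a term $x\sigma$ with $x \in X$. By
Lemma~\ref{l:values}, $Z$ and $Z'$ contribute equally to the two weights, and
$\depth(y\sigma) < D$ for all $y \in Y$. So $Y$ contributes at most
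$|Y| \cdot K^{D-1} < K^D$, whereas $X$ contributes at least $K^D$.
\end{proof}

The next definition contains all that we shall use about the order.

\begin{definition}\label{d:tame}
Fix a basic term $l = f(l_1,\dots,l_k;\dots)$. A term is \emph{recursive} if its
root is a defined symbol that is not strictly below $f$. Let $\nu(t)$ be the
number of occurrences of recursive subterms in $t$. We call $t$ \emph{low} if
$\nu(t) = 0$ and every variable of $t$ occurs in one of $l_1,\dots,l_k$. We call
$t$ \emph{tame} (for $l$) if
\begin{itemize}
\item[(T1)] in every subterm of $t$, the normal arguments are low;
\item[(T2)] $\nu(t) \leqslant 1$; and
\item[(T3)] if $e$ is a recursive subterm of $t$, then its root is equivalent to
  $f$, its normal arguments are values, and $\wt(e\sigma) < \wt(l\sigma)$ for
  every substitution $\sigma$.
\end{itemize}
The TRS $\RS$ is \emph{tame} if $r$ is tame for $l$ in every rule $l \to r$.
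\end{definition}

Low terms are tame, since their subterms are low. Values are tame, since
constructors have no normal positions. In the last rule of Example~\ref{ex:sum},
$\m{mul}(x,x;)$ is low and $\m{sum}(x;)$ is the only recursive subterm of the
right-hand side.

\begin{lemma}\label{l:shape}
Let $l = f(l_1,\dots,l_k;\dots)$ be basic.
\begin{enumerate}
\item If $l \gsq t$, then $t$ is low.
\item If $l \gpop t$, then $t$ is tame.
\end{enumerate}
In particular, every predicative recursive TRS is tame.
\end{lemma}
\begin{proof}
Both claims are proved by induction on $t$. Consider the first. Under clause~(1)
of Definition~\ref{d:gsq}, Lemma~\ref{l:values} shows that $t$ is a value whose
variables occur in a normal argument of $l$. Under clause~(2), the root of $t$ is
below $f$ and its arguments are low by induction. In both cases $t$ is low.

For the second claim we go through the clauses of Definition~\ref{d:gpop}.

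\emph{Clause (1).} By Lemma~\ref{l:values}, $t$ is a value.

\emph{Clause (2).} The term $t$ itself is not recursive. Its normal arguments are
low by the first claim, and its safe arguments are tame by induction. This gives
(T1) and (T3). All safe arguments but at most one lie in $\Tbelow$ and so have no
recursive subterm. This gives (T2).

\emph{Clause (3).} For each normal argument $t_j$ there is an $i \leqslant k$
with $l_i \geqpop t_j$. So $t_j$ is a low value, by Lemma~\ref{l:values}. By the
same lemma the safe arguments of $t$ are values. Hence (T1) holds, and $t$ itself
is the only recursive subterm, which gives (T2). Finally, (T3) follows from
Lemma~\ref{l:weight}(3).
\end{proof}

\section{Counting Innermost Steps}\label{s:count}

In this section $\RS$ is tame. A \emph{call} is a defined symbol applied to
normal forms, and its \emph{rank} is the rank of that symbol. Every basic term
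is a call. We bound the height of all calls, so normal forms that are not values
need no special treatment.

A polynomial $p$ with coefficients in $\N$ \emph{bounds} a set of calls if
$\height(c) \leqslant p(n)$ whenever $c$ is in the set and $\nd(c) \leqslant n$.
Given $p$, define polynomials $q_i$ with coefficients in $\N$ by
\begin{equation}\label{e:q}
  q_0(n) = 0, \qquad
  q_{i+1}(n) = K q_i(n) + p\bigl(n + K + K q_i(n)\bigr).
\end{equation}
In $q_{i+1}$, the first summand pays for evaluating the arguments of a term, and
the second pays for the call at its root. The next lemma gives the cost of one
level of recursion.

\begin{lemma}\label{l:step}
Suppose $p$ bounds the calls of rank less than $\rho$. Let $s$ be a call of rank
at most $\rho$ with $\nd(s) \leqslant n$. Let $H \in \N$ be such that
$\height(c) \leqslant H$ for all calls $c$ of rank at most $\rho$ with
$\wt(c) < \wt(s)$. Then
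\[
  \height(s) \leqslant 1 + q_K(n) + H.
\]
\end{lemma}
\begin{proof}
A nonempty derivation from $s$ begins with a root step $s = l\sigma \irew r\sigma$,
and $\sigma$ maps the variables of $l$ to normal forms. Let $f$ be the root of $l$.
We show that for every subterm $t$ of $r$ and every $i \geqslant \depth(t)$,
\begin{equation}\label{e:claim}
  \height(t\sigma) \leqslant q_i(n) + \nu(t)\cdot H.
\end{equation}
The lemma follows by taking $t = r$ and $i = K$, because $\nu(r) \leqslant 1$
by~(T2).

We argue by induction on $t$. If $t$ is a variable, then $\height(t\sigma) = 0$.
Let $t = g(t_1,\dots,t_m)$, and put $Q = q_{i-1}(n)$. The induction hypothesis
gives $\height(t_j\sigma) \leqslant Q + \nu(t_j) H$ for all $j$. So by
Lemma~\ref{l:basic}(2),
\begin{equation}\label{e:split}
  \height(t\sigma) \leqslant KQ + \sum_{j=1}^m \nu(t_j)\cdot H + \sup_c \height(c),
\end{equation}
where $c = g(w_1,\dots,w_m)$ and each $w_j$ is a normal form with
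$t_j\sigma \irew^{*} w_j$. It remains to bound $\height(c)$.

\emph{Case $g \in \CS$.} Then $c$ is a normal form and $\height(c) = 0$.

\emph{Case $g \in \DS$ and $f \succ g$.} Let $j$ be a normal position of $g$.
By~(T1) the term $t_j$ is low. Its variables occur in normal arguments of $l$, so
$\depth(t_j\sigma) \leqslant n + K$ by~\eqref{e:subst}. Moreover $\nu(t_j) = 0$,
so $\height(t_j\sigma) \leqslant Q$. Lemma~\ref{l:basic}(1) now gives
$\depth(w_j) \leqslant n + K + KQ$. Since $c$ is a call of rank less than $\rho$,
we obtain $\height(c) \leqslant p(n + K + KQ)$.

\emph{Case $t$ is recursive.} By~(T3), $g \sim f$ and each normal argument $t_j$
is a value. For these $j$ the term $t_j\sigma$ is already a normal form, so
$w_j = t_j\sigma$. Thus $c$ is a call of rank at most $\rho$, and
$\wt(c) = \wt(t\sigma) < \wt(s)$ by~(T3). Hence $\height(c) \leqslant H$.

We have $\nu(t) = \sum_j \nu(t_j)$ in the first two cases and
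$\nu(t) = 1 + \sum_j \nu(t_j)$ in the third. In each case, \eqref{e:claim}
follows from~\eqref{e:split} and~\eqref{e:q}.
\end{proof}

\begin{theorem}\label{t:tame}
For every tame constructor TRS there is a polynomial, depending only on $K$ and
$|\FS|$, that bounds all calls.
\end{theorem}
\begin{proof}
By induction on $\rho$ we construct a polynomial $p_\rho$ that bounds the calls of
rank less than $\rho$. Then $p_{|\FS|}$ is as required. There are no calls of
negative rank, so we take $p_0 = 0$. Given $p_\rho$, define $q_K$
by~\eqref{e:q} with $p = p_\rho$.

Fix $n$, and let $\omega_1 < \dots < \omega_M$ be the weights of the calls of
normal depth at most $n$. By Lemma~\ref{l:weight}(2), $M \leqslant (n+1)^K$. By
Lemma~\ref{l:weight}(1), a call has normal depth at most $n$ exactly if its
weight is in this list, and every call of weight less than $\omega_j$ has one of
the weights $\omega_1,\dots,\omega_{j-1}$. We claim that every call $s$ of rank at
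most $\rho$ and weight $\omega_j$ satisfies
\[
  \height(s) \leqslant j \cdot (1 + q_K(n)).
\]
This follows by induction on $j$, applying Lemma~\ref{l:step} with
$H = (j-1)(1 + q_K(n))$. We may therefore take
\[
  p_{\rho+1}(n) = (n+1)^K \cdot (1 + q_K(n)). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:shape}, $\RS$ is tame. Basic terms are calls, so
Theorem~\ref{t:tame} provides $P$. The bound on the runtime complexity follows
because the depth of a term is at most its size.
\end{proof}

\begin{remark}
The degrees $d_\rho$ of the polynomials $p_\rho$ satisfy $d_1 = K$ and
$d_{\rho+1} = K + d_\rho^K$, so for fixed $K$ they grow doubly exponentially with
the rank. They are not tight, but growth of this kind cannot be avoided. Extend
Example~\ref{ex:sum} by the rules $\m{f}_0(x;) \to \m{mul}(x,x;)$ and
$\m{f}_{i+1}(x;) \to \m{f}_i(\m{f}_i(x;);)$ for $i < h$. With
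$\m{f}_h \succ \dots \succ \m{f}_0 \succ \m{mul}$ the system is predicative
recursive, and $K = 3$ works for every $h$. The term $\m{f}_h(\m{s}^n(0);)$
evaluates to the numeral of $n^{2^{2^h}}$. By Lemma~\ref{l:basic}(1), its height
is $\Omega(n^{2^{2^h}})$.
\end{remark}

\section{Parameter Substitution}\label{s:ps}

The order \POP\ cannot orient a rule such as
$\m{add}(\m{s}(x);y) \to \m{add}(x;\m{s}(y))$, in which a safe argument grows.
The variant \POPPS\ of~\cite[Section~7]{AM13} admits such rules.

\begin{definition}
The order $\gps$ is obtained from Definition~\ref{d:gpop} by writing $\gps$ for
$\gpop$ throughout and replacing the last condition of clause~(3) by the
following: $s \gps t_j$ and $t_j \in \Tbelow$ for every safe argument $t_j$.
\end{definition}

Since our count never measures a safe argument, it applies unchanged.

\begin{theorem}[Avanzini and Moser~\cite{AM13}]\label{t:ps}
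The conclusion of Theorem~\ref{t:main} holds for every constructor TRS whose
rules are oriented by an instance of $\gps$ with an admissible precedence.
\end{theorem}
\begin{proof}
On values only clause~(1) applies, so Lemmas~\ref{l:values}
and~\ref{l:weight}(3) hold for $\gps$ with the same proofs. In the proof of
Lemma~\ref{l:shape}(2), only the treatment of the safe arguments in clause~(3)
changes. They are now tame by induction, and they have no recursive subterms
because they lie in $\Tbelow$. So (T1) holds and $t$ is its own only recursive
subterm, as before. Hence the TRS is tame, and Theorem~\ref{t:tame} applies.
\end{proof}

\section{Conclusion and Future Work}\label{s:concl}

We have derived the polynomial bounds for \POP\ and \POPPS\ from three properties
of right-hand sides. By (T1), the normal arguments of a call are computed from
normal inputs by symbols of lower rank, so their depth is bounded through a
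running time that is already known. By (T2), the recursion does not branch. By
(T3), it passes through each of polynomially many weights at most once. The
characterisations of the polytime computable functions
in~\cite[Sections~6 and~7]{AM13}, which we have not reproved, can now rest on
Theorems~\ref{t:main} and~\ref{t:ps} as proved here.

We made no attempt to optimise the degree. The recurrence~\eqref{e:q} can be set
up separately for each right-hand side. It would be interesting to know for which
systems, beyond those of~\cite{AEM12}, such a refinement gives tight bounds.

\end{document}
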